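\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ltr}{ltr}
\DeclareMathOperator{\rtr}{rtr}

\begin{document}

\title{Partial Traces and Identities for Modular Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the integral identities of Liu, Ming, Wang and Wu for the modular invariants of several Morita contexts of a modular fusion category over an arbitrary field.
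The one substantial step is to evaluate the Hopf link of the induced object $I(\1)$ with a central object.
We reduce it to the fact that $\hom(\1,X)=0$ for a nontrivial simple object $X$.
The proof uses no topological quantum field theory, tube algebra, twist, or algebra structure on $I(\1)$.
We also correct three of the four published formulas, and show that the identities hold for all matrices of natural numbers that commute with the $S$-matrix.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Modular invariants connect conformal field theory \cite{CIZ87, FRS02}, subfactor theory \cite{BEK99} and the theory of tensor categories \cite{EGNO15}.
A fusion category $\cD$ Morita equivalent to a modular fusion category $\cC$ determines an object $I(\1_\cD)$ of the Drinfeld center $\cZ(\cC)\simeq\cC\boxtimes\cC^{\mathrm{rev}}$.
The multiplicities $z^{\cD}_{jk}$ of its simple summands form the modular invariant of $\cD$.

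Using their alterfold topological quantum field theory (TQFT), Liu, Ming, Wang and Wu found identities that involve several such matrices at once \cite[Theorem 7.2]{LMWW24}.
In this paper we prove these identities by computing one trace.
We keep their hypotheses: the field is arbitrary, the global dimension $\mu$ of $\cC$ is nonzero, and the Morita contexts are spherical.
Below, $d_1,\dots,d_r$ are the dimensions of the simple objects $X_1=\1,\dots,X_r$ of $\cC$, and $G^\pm$ are the two embeddings of $\cC$ in its center.

\begin{theorem*}[Theorem \ref{thm:main}]
Suppose $\cD_1,\dots,\cD_n$ are Morita equivalent to $\cC$, and let $P=I(\1_{\cD_1})\otimes\cdots\otimes I(\1_{\cD_n})$. Then
\begin{enumerate}
\item $\displaystyle \sum_{j,k=1}^r\Big(\frac{\mu}{d_jd_k}\Big)^{n-2}\prod_{s=1}^n z^{\cD_s}_{jk}=\dim\hom_{\cZ(\cC)}(\1,P)$.
\item $\displaystyle \sum_{j=1}^r\Big(\frac{\mu}{d_j^2}\Big)^{n-1}\prod_{s=1}^n z^{\cD_s}_{jj}=\dim\hom_{\cZ(\cC)}(I(\1_\cC),P)$.
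\item $\displaystyle \sum_{j=1}^r\Big(\frac{\mu}{d_j}\Big)^{n-2}\prod_{s=1}^n z^{\cD_s}_{j1}=\sum_{j=1}^r\frac{d_j}{\mu}\dim\hom_{\cZ(\cC)}(G^-(X_j),P)$.
\item $\displaystyle \sum_{j=1}^r\Big(\frac{\mu}{d_j}\Big)^{n-2}\prod_{s=1}^n z^{\cD_s}_{1j}=\sum_{j=1}^r\frac{d_j}{\mu}\dim\hom_{\cZ(\cC)}(G^+(X_j),P)$.
\end{enumerate}
\end{theorem*}

Identity (1) is exactly as in \cite{LMWW24}.
Identities (2)--(4) are corrected, because the versions printed there fail for the semion category (Remark \ref{rem:correction}).
Theorem \ref{thm:main} also computes $\dim\hom_{\cZ(\cC)}(W,P)$ for every object $W$, so it evaluates all four of the printed right hand sides.

Let us review the earlier work.
The identities follow by Verlinde's argument \cite{Ver88} from the formula
\begin{equation}\label{eq:key}
H(I(\1_\cD),V)=\dim(\cD)\,\dim\hom_\cD(V,\1),\qquad V\in\cZ(\cD),
\end{equation}
where $H$ is the invariant of the Hopf link.
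This formula is known, and it is where the difficulty lies.
In our setting it says that the modular invariant commutes with the $S$-matrix, as proved by B\"ockenhauer, Evans and Kawahigashi \cite[Theorem 5.7]{BEK99} and by Fuchs, Runkel and Schweigert \cite[Theorem 5.1]{FRS02}.
It appears as Lemma 7.1 of \cite{LMWW24}, where it rests on the alterfold partition function, its invariance under the topological moves, and the description of the center by tubes \cite{LMWW23, LMWW23b}.

The shortest earlier proof of \eqref{eq:key} that we know is due to Ostrik \cite[Theorem 2.5 and Proposition 2.8]{Ost15}, who works in characteristic zero and attributes the statement to a conjecture of Kitaev.
He rewrites the Hopf link in terms of traces of the twist on induced objects, which were studied by Ng and Schauenburg \cite{NS07}.
To evaluate them he uses that $I(\1_\cD)$ is an \'etale algebra with trivial twist, that its modules form $\cD$, and that it has only one simple local module \cite{DMNO13}.
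He then applies an averaging lemma of Kirillov and Ostrik \cite{KO02}.
Other approaches go through Frobenius algebras \cite{KR09} or representations of the tube category \cite{Har19, KH26}.
The right hand side of (1) is also known in physics, as the ground state degeneracy of a sphere with $n$ gapped boundaries \cite{HW15, LWW15}.

We prove \eqref{eq:key} directly from the definition of a half-braiding, with none of these inputs.
As an object of $\cD$, $I(\1_\cD)$ is $\bigoplus_Y Y\otimes Y^*$.
Encircling it by $V$ gives an endomorphism, whose trace we take one summand at a time.
A simple summand $X$ of $V$ contributes to the $Y$-th term through diagrams of the shape
\[
\vcenter{\hbox{\begin{tikzpicture}[scale=0.5]
\draw[blue] (-2,0) circle (1);
\draw[blue] (2,0) circle (1);
\draw[blue] (-1,0)--(1,0);
\node at (0,0.4) {\tiny $X$};
\node at (-3.4,0) {\tiny $Y$};
\node at (3.4,0) {\tiny $Y$};
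\end{tikzpicture}}}.
\]
The contribution is $d_Y^2$ if $X=\1$.
Otherwise it is zero, since the left loop is a morphism $\1\to X$.

The model of $I(\1_\cD)$ that we use is due to Day and Street \cite{DS07} and Brugui\`eres and Virelizier \cite{BV12}, and we include its verification.
The maps $\pi_X$ and $\rtr_X(\pi_X)$ below are Shimizu's canonical action and internal character \cite{Shi17}.
He also proves a related trace formula by means of integrals \cite[Section 5.4]{Shi17}.
Our contribution is the direct evaluation of the Hopf link in Theorem \ref{thm:hopf}.

The sections are arranged as follows.
Section 2 fixes notation and recalls the facts needed to define $z^\cD_{jk}$.
Section 3 proves \eqref{eq:key}.
Section 4 derives the identities and shows that they cannot detect whether a modular invariant comes from a Morita context.

\section{Preliminaries}

We work over a field $\Bbbk$, and integers in formulas are read in $\Bbbk$.
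As in \cite{Mug03a}, simple objects of semisimple categories have endomorphism algebra $\Bbbk$.
In a semisimple spherical category their dimensions are therefore nonzero.
Monoidal categories are taken to be strict, and juxtaposition of morphisms means composition.

\subsection{Partial Traces and the Center}
Let $\cD$ be a spherical fusion category.
We write $d_X$ for the dimension of $X$ and put $\dim(\cD)=\sum_{Y\in\Irr(\cD)}d_Y^2$.
Closing the strand $X$ of $g:X\otimes A\to X\otimes B$ on the left gives $\ltr_X(g):A\to B$.
Closing the strand $X$ of $g:A\otimes X\to B\otimes X$ on the right gives $\rtr_X(g):A\to B$.
These two operations commute with each other and preserve the trace of an endomorphism.
A partial trace over a direct sum is the sum of the partial traces of the diagonal blocks.

An object of $\cZ(\cD)$ is an object $V$ of $\cD$ with morphisms $e_V(X):V\otimes X\to X\otimes V$, natural in $X\in\cD$, such that $e_V(\1)=\id_V$ and
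\begin{equation}\label{eq:half}
e_V(X\otimes U)=(\id_X\otimes e_V(U))(e_V(X)\otimes\id_U).
\end{equation}
These morphisms are invertible by rigidity.
The center has the braiding $c_{V,W}=e_V(W)$, and its duals and traces are those of $\cD$.

In any braided spherical category put $H(V,W)=\tr(c_{W,V}c_{V,W})$.
This is symmetric and additive in each variable.
If $V$ is simple and $d_V\neq 0$, a loop labeled by $W$ around $V$ acts as the scalar
\[
\chi_V(W)=H(V,W)/d_V .
\]
A loop labeled by a tensor product is a pair of loops, so
\begin{equation}\label{eq:mult}
\chi_V(W\otimes W')=\chi_V(W)\chi_V(W').
\end{equation}

\subsection{Modular Fusion Category}
Let $\cC$ be a modular fusion category with $\mu=\dim(\cC)\neq0$.
Thus the matrix $S_{jk}=H(X_j,X_k)$ is invertible.
We write $X_{k^*}=X_k^*$.
We need the standard relation
\begin{equation}\label{eq:kill}
\sum_{j=1}^r d_jS_{jk}=\mu\,\delta_{k1}.
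\end{equation}
To see it, note that $\Omega=\sum_jd_jX_j\in K_0(\cC)\otimes\Bbbk$ satisfies $X\Omega=d_X\Omega$ by Frobenius reciprocity.
If $k\neq1$, then $\chi_{X_k}(X)\neq d_X$ for some $X$, because $S$ is invertible.
Hence $\chi_{X_k}(\Omega)=0$ by \eqref{eq:mult}.

Let $G^+(X)=(X,c_{X,-})$ and $G^-(X)=(X,c_{-,X}^{-1})$.
The functor $X\boxtimes X'\mapsto G^+(X)\otimes G^-(X')$ is a braided equivalence $\cC\boxtimes\cC^{\mathrm{rev}}\to\cZ(\cC)$ \cite[Theorem 7.10]{Mug03b}.
(This descends from the algebraic closure to $\Bbbk$, since hom-spaces in the center are defined by linear equations and so commute with field extension.)
Hence $\cZ(\cC)$ is semisimple, and its simple objects are $V_{jk}=G^+(X_j)\otimes G^-(X_k^*)$, of dimension $d_jd_k$.
Mirroring a Hopf link amounts to reversing one component, so
\begin{equation}\label{eq:SS}
H(V_{jk},V_{\ell m})=S_{j\ell}S_{km^*}.
\end{equation}

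\subsection{Morita Context}
As in \cite[Section 2.1]{LMWW24}, a Morita equivalence between $\cC$ and $\cD$ means a spherical Morita context in the sense of \cite{Mug03a}.
This is a semisimple spherical $2$-category with two objects, whose endomorphism categories are $\cC$ and $\cD$, joined by a nonzero $\cC$-$\cD$ bimodule category $\cM$.
Dimensions of $1$-morphisms are additive, multiplicative and invariant under duality.
Fix a simple $J\in\cM$.
The context induces a braided equivalence $\cZ(\cC)\to\cZ(\cD)$, $V\mapsto V'$, with $V\otimes J\cong J\otimes V'$; see \cite{Sch01} and \cite[Remark 3.18]{Mug03a}.

Since $d_J\neq0$, we get $d_V=d_{V'}$.
By semisimplicity the equivalence preserves all traces, and hence $H$.
We use it to identify the two centers.
Next, Frobenius reciprocity gives
\[
\mu\, d_J=\sum_{j=1}^r\sum_{M\in\Irr(\cM)}d_jd_M\dim\hom(X_j\otimes J,M)=d_J\sum_{M\in\Irr(\cM)}d_M^2 .
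\]
The same computation applies to the right action of $\cD$, so $\dim(\cD)=\mu$.

Let $I$ be the right adjoint of the forgetful functor $F:\cZ(\cD)\to\cD$, and let $\alpha_\pm=FG^\pm$.
We abbreviate $\langle V,W\rangle=\dim\hom_{\cZ(\cC)}(V,W)$, which is symmetric.
The modular invariant $Z^\cD$ has the entries
\[
z^\cD_{jk}=\langle V_{jk},I(\1_\cD)\rangle=\dim\hom_\cD(\alpha_+(X_j),\alpha_-(X_k)).
\]
For the trivial context $z^\cC_{jk}=\delta_{jk}$, that is, $I(\1_\cC)=\bigoplus_jV_{jj}$.

\section{The Hopf Link of the Induced Unit}

In this section $\cD$ is any spherical fusion category.
We do not use that its center is semisimple or modular.

\subsection{The Induced Unit}
Let $L=\bigoplus_{Y\in\Irr(\cD)}Y\otimes Y^*$, with inclusions $\iota_Y$ and projections $p_Y$.
A natural transformation between linear functors on $\cD$ is freely determined by its values on $\Irr(\cD)$.
So there is a unique natural transformation $\pi_U:L\otimes U\to U$ with
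\[
\pi_Y=(\id_Y\otimes\ev_Y)(p_Y\otimes\id_Y),\qquad Y\in\Irr(\cD),
\]
where $\ev_Y:Y^*\otimes Y\to\1$ is the evaluation.
For the same reason, the map
\begin{equation}\label{eq:end}
\hom_\cD(A,B\otimes L)\to\Nat(A\otimes-,B\otimes-),\quad g\mapsto(\id_B\otimes\pi)(g\otimes\id),
\end{equation}
is bijective: both sides are $\bigoplus_Y\hom_\cD(A\otimes Y,B\otimes Y)$.
We may therefore define $e_L(X):L\otimes X\to X\otimes L$ by
\begin{equation}\label{eq:eL}
(\id_X\otimes\pi_U)(e_L(X)\otimes\id_U)=\pi_{X\otimes U},\qquad U\in\cD.
\end{equation}

\begin{lemma}\label{lem:L}
The pair $(L,e_L)$ is $I(\1_\cD)$. Every morphism $f:V\to L$ in $\cZ(\cD)$ satisfies
\begin{equation}\label{eq:adj}
\pi_X(f\otimes\id_X)=(\id_X\otimes\pi_\1f)\,e_V(X),\qquad X\in\cD.
\end{equation}
\end{lemma}

\begin{proof}
The family $e_L$ is natural because $\pi$ is, and $e_L(\1)=\id_L$.
Under \eqref{eq:end}, both sides of \eqref{eq:half} for $e_L$ become $\pi_{X\otimes U\otimes-}$.
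Thus $(L,e_L)\in\cZ(\cD)$.

Let $V\in\cZ(\cD)$.
By \eqref{eq:end}, morphisms $f:V\to L$ in $\cD$ correspond to natural transformations $\eta_X=\pi_X(f\otimes\id_X)$.
The morphism $f$ is central when $e_L(X)(f\otimes\id_X)=(\id_X\otimes f)e_V(X)$ for all $X$.
Under \eqref{eq:end} this condition reads
\[
\eta_{X\otimes U}=(\id_X\otimes\eta_U)(e_V(X)\otimes\id_U),\qquad X,U\in\cD.
\]
Taking $U=\1$ gives $\eta_X=(\id_X\otimes\eta_\1)e_V(X)$, which is \eqref{eq:adj}.
Conversely, by \eqref{eq:half} this formula gives a solution for every $\eta_\1:V\to\1$.
So $f\mapsto\pi_\1f$ is a natural bijection $\hom_{\cZ(\cD)}(V,L)\to\hom_\cD(V,\1)$.
\end{proof}

\subsection{Evaluation of the Hopf Link}

\begin{theorem}\label{thm:hopf}
Suppose $\cD$ is a spherical fusion category and $V\in\cZ(\cD)$. Then
\[
H(I(\1_\cD),V)=\dim(\cD)\,\dim\hom_\cD(V,\1).
\]
\end{theorem}

\begin{proof}
Let $f=\rtr_V(e_V(L)e_L(V))$ be the loop labeled by $V$ around $L$.
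It is an endomorphism of $L$ in $\cZ(\cD)$, and $\tr(f)=H(L,V)$.
Naturality of $e_V$, applied to the morphism $\pi_\1:L\to\1$ of $\cD$, gives $(\pi_\1\otimes\id_V)e_V(L)=\id_V\otimes\pi_\1$.
By \eqref{eq:eL},
\[
\pi_\1f=\rtr_V\big((\id_V\otimes\pi_\1)e_L(V)\big)=\rtr_V(\pi_V).
\]
Let $m_X$ be the multiplicity of $X\in\Irr(\cD)$ in $V$, and fix $Y\in\Irr(\cD)$.
Using \eqref{eq:adj}, \eqref{eq:eL} and the naturality of $\pi$ in turn, we obtain
\begin{equation}\label{eq:loop}
\begin{aligned}
\pi_Y(f\otimes\id_Y)&=(\id_Y\otimes\rtr_V(\pi_V))\,e_L(Y)\\
&=\rtr_V(\pi_{Y\otimes V})=\sum_{X\in\Irr(\cD)}m_X\rtr_X(\pi_{Y\otimes X}).
\end{aligned}
\end{equation}

Precompose \eqref{eq:loop} with $\iota_Y\otimes\id_Y$ and apply $\ltr_Y$.
The left hand side becomes $\ev_Y(\ltr_Y(p_Yf\iota_Y)\otimes\id_Y)$.
On the right, the term $X=\1$ becomes $m_\1d_Y\ev_Y$.
We claim that the other terms vanish.
Decompose $Y\otimes X$ into simple objects, and let $u_t:Y\to Y\otimes X$ and $v_t:Y\otimes X\to Y$ be the inclusions and projections of the copies of $Y$.
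By the definition of $\pi$,
\[
\pi_{Y\otimes X}(\iota_Y\otimes\id_{Y\otimes X})=\sum_t u_t\otimes\big(\ev_Y(\id_{Y^*}\otimes v_t)\big).
\]
Here $\ltr_Y$ acts only on the first tensor factor, and $\ltr_Y(u_t)\in\hom_\cD(\1,X)$ is zero for $X\neq\1$.
As $\ltr_Y$ commutes with $\rtr_X$, the claim follows.

By duality, $\ltr_Y(p_Yf\iota_Y)=m_\1d_Y\,\id_{Y^*}$. Therefore
\[
\tr(f)=\sum_{Y}\tr(p_Yf\iota_Y)=m_\1\sum_Yd_Y^2 .\qedhere
\]
\end{proof}

\begin{remark}
Suppose $\cD$ is the category of complex representations of a finite group $\Gamma$.
Then $L$ is the group algebra, $\pi$ is its action, and $f$ multiplies each $g\in\Gamma$ by its trace on $V$.
Theorem \ref{thm:hopf} becomes $\sum_g\operatorname{Tr}_V(g)=|\Gamma|\dim V^\Gamma$.
\end{remark}

\section{Identities for Multiple Morita Contexts}

We return to the modular fusion category $\cC$ and write $\chi_{jk}=\chi_{V_{jk}}$.

\begin{theorem}\label{thm:main}
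Suppose $\cD_1,\dots,\cD_n$ are Morita equivalent to $\cC$, and let $P=I(\1_{\cD_1})\otimes\cdots\otimes I(\1_{\cD_n})$. Then
\begin{enumerate}
\item $\displaystyle \sum_{j,k=1}^r\Big(\frac{\mu}{d_jd_k}\Big)^{n-2}\prod_{s=1}^n z^{\cD_s}_{jk}=\langle\1,P\rangle$.
\item $\displaystyle \sum_{j=1}^r\Big(\frac{\mu}{d_j^2}\Big)^{n-1}\prod_{s=1}^n z^{\cD_s}_{jj}=\langle I(\1_\cC),P\rangle$.
\item $\displaystyle \sum_{j=1}^r\Big(\frac{\mu}{d_j}\Big)^{n-2}\prod_{s=1}^n z^{\cD_s}_{j1}=\sum_{j=1}^r\frac{d_j}{\mu}\langle G^-(X_j),P\rangle$.
\item $\displaystyle \sum_{j=1}^r\Big(\frac{\mu}{d_j}\Big)^{n-2}\prod_{s=1}^n z^{\cD_s}_{1j}=\sum_{j=1}^r\frac{d_j}{\mu}\langle G^+(X_j),P\rangle$.
\end{enumerate}
Moreover, for every $W\in\cZ(\cC)$,
\begin{equation}\label{eq:general}
\langle W,P\rangle=\sum_{j,k=1}^r\chi_{jk}(W^*)\Big(\frac{\mu}{d_jd_k}\Big)^{n-2}\prod_{s=1}^n z^{\cD_s}_{jk}.
\end{equation}
\end{theorem}

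\begin{proof}
Theorem \ref{thm:hopf} gives $H(V_{jk},I(\1_{\cD_s}))=\mu z^{\cD_s}_{jk}$. By \eqref{eq:mult},
\begin{equation}\label{eq:chiP}
\chi_{jk}(P)=\Big(\frac{\mu}{d_jd_k}\Big)^{n}\prod_{s=1}^nz^{\cD_s}_{jk}.
\end{equation}
On the other hand, every $U\in\cZ(\cC)$ satisfies
\begin{align*}
\textstyle\sum_{j,k}d_j^2d_k^2\,\chi_{jk}(U)&=\mu^2\langle\1,U\rangle,\\
\textstyle\sum_{j}d_j^2\,\chi_{jj}(U)&=\mu\,\langle I(\1_\cC),U\rangle,\\
\textstyle\sum_{j}d_j^2\,\chi_{j1}(U)&=\textstyle\mu\sum_jd_j\langle G^-(X_j),U\rangle,\\
\textstyle\sum_{j}d_j^2\,\chi_{1j}(U)&=\textstyle\mu\sum_jd_j\langle G^+(X_j),U\rangle.
\end{align*}
The second line is Theorem \ref{thm:hopf} for $\cD=\cC$, since $I(\1_\cC)=\bigoplus_jV_{jj}$.
For the other three we may take $U=V_{\ell m}$.
By \eqref{eq:SS} and \eqref{eq:kill}, both sides then equal $\mu^2\delta_{\ell1}\delta_{m1}$, $\mu\delta_{\ell1}d_m$ and $\mu d_\ell\delta_{m1}$ respectively.

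Setting $U=P$ and substituting \eqref{eq:chiP} gives (1)--(4).
Setting $U=W^*\otimes P$ in the first line gives \eqref{eq:general}.
\end{proof}

\begin{remark}\label{rem:correction}
In \cite[Theorem 7.2]{LMWW24}, identity (2) is printed with the exponent $n-2$ in place of $n-1$.
The right hand sides of (3) and (4) are printed as $\sum_j\langle G^+(X_j),P\rangle$ and $\sum_j\langle G^-(X_j),P\rangle$.

These three statements fail for every $n\geq1$.
Take the semion category, with $r=\mu=2$ and $d_1=d_2=1$, and let every $\cD_s$ be $\cC$.
Since $V_{22}\otimes V_{22}\cong\1$, the object $P$ is the sum of $2^{n-1}$ copies of $V_{11}\oplus V_{22}$.
The printed (2) reads $2^{n-1}=2^n$, and the printed (3) and (4) read $2^{n-2}=2^{n-1}$.

The weights $d_j$ in our (3) and (4) are those of the Kirby-colored tori in the original proof, and the signs are fixed by the convention $\alpha_\pm=FG^\pm$.
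The unweighted sums $\sum_i\langle G^\pm(X_i),P\rangle$ are given by \eqref{eq:general}, with $\chi_{jk}(W^*)$ equal to $d_j^{-1}\sum_iS_{ij}$ for $G^+$ and to $d_k^{-1}\sum_iS_{ik}$ for $G^-$.
\end{remark}

In \cite[Section 7]{LMWW24} the identities are suggested as possible obstructions to realizing a modular invariant by a Morita context, and Remark 7.3 there reports that no violation was found.
The proof above shows that the identities of Theorem \ref{thm:main} give no such obstruction.
For an $r\times r$ matrix $Z=(z_{jk})$ of natural numbers, put $L_Z=\bigoplus_{j,k}z_{jk}V_{jk}$.

\begin{corollary}
The matrix $Z^\cD$ of any Morita context commutes with $S$.
Conversely, suppose $Z_1,\dots,Z_n$ are any matrices of natural numbers that commute with $S$.
Then Theorem \ref{thm:main} holds with $Z_s$ in place of $Z^{\cD_s}$ and with $P=L_{Z_1}\otimes\cdots\otimes L_{Z_n}$.
\end{corollary}

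\begin{proof}
By \eqref{eq:mult} and \eqref{eq:kill},
\[
(S^2)_{k\ell}=\sum_md_m^2\,\chi_{X_m}(X_k\otimes X_\ell)=\mu\,\delta_{\ell k^*}.
\]
Since $S$ is symmetric, $S_{km^*}=\mu(S^{-1})_{mk}$, and \eqref{eq:SS} gives $H(V_{jk},L_Z)=\mu(SZS^{-1})_{jk}$.
Hence $Z$ commutes with $S$ if and only if $H(V_{jk},L_Z)=\mu z_{jk}$ for all $j,k$.
This holds for $Z^\cD$ by Theorem \ref{thm:hopf}.
It is also the only property of the factors of $P$ used in the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEK99} J.~B\"ockenhauer, D.~E. Evans, and Y.~Kawahigashi.
On $\alpha$-induction, chiral generators and modular invariants for subfactors.
\emph{Comm. Math. Phys.}, 208:429--487, 1999.

\bibitem{BV12} A.~Brugui\`eres and A.~Virelizier.
Quantum double of Hopf monads and categorical centers.
\emph{Trans. Amer. Math. Soc.}, 364:1225--1279, 2012.

\bibitem{CIZ87} A.~Cappelli, C.~Itzykson, and J.-B. Zuber.
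The A-D-E classification of minimal and $A_1^{(1)}$ conformal invariant theories.
\emph{Comm. Math. Phys.}, 113:1--26, 1987.

\bibitem{DMNO13} A.~Davydov, M.~M\"uger, D.~Nikshych, and V.~Ostrik.
The Witt group of non-degenerate braided fusion categories.
\emph{J. Reine Angew. Math.}, 677:135--177, 2013.

\bibitem{DS07} B.~Day and R.~Street.
Centres of monoidal categories of functors.
\emph{Contemp. Math.}, 431:187--202, 2007.

\bibitem{EGNO15} P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik.
\emph{Tensor Categories}. American Mathematical Society, 2015.

\bibitem{FRS02} J.~Fuchs, I.~Runkel, and C.~Schweigert.
TFT construction of RCFT correlators I: Partition functions.
\emph{Nuclear Phys. B}, 646:353--497, 2002.

\bibitem{Har19} L.~Hardiman.
Extending the trace of a pivotal monoidal functor. arXiv:1911.09024, 2019.

\bibitem{HW15} L.-Y. Hung and Y.~Wan.
Ground-state degeneracy of topological phases on open surfaces.
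\emph{Phys. Rev. Lett.}, 114:076401, 2015.

\bibitem{KH26} A.~King and L.~Hardiman.
Modular invariants and NIM-reps. arXiv:2603.20545, 2026.

\bibitem{KO02} A.~Kirillov, Jr. and V.~Ostrik.
On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories.
\emph{Adv. Math.}, 171:183--227, 2002.

\bibitem{KR09} L.~Kong and I.~Runkel.
Cardy algebras and sewing constraints, I.
\emph{Comm. Math. Phys.}, 292:871--912, 2009.

\bibitem{LWW15} T.~Lan, J.~C. Wang, and X.-G. Wen.
Gapped domain walls, gapped boundaries, and topological degeneracy.
\emph{Phys. Rev. Lett.}, 114:076402, 2015.

\bibitem{LMWW23} Z.~Liu, S.~Ming, Y.~Wang, and J.~Wu.
3-alterfolds and quantum invariants. arXiv:2307.12284, 2023.

\bibitem{LMWW23b} Z.~Liu, S.~Ming, Y.~Wang, and J.~Wu.
Alterfold topological quantum field theory. arXiv:2312.06477, 2023.

\bibitem{LMWW24} Z.~Liu, S.~Ming, Y.~Wang, and J.~Wu.
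Alterfold theory and topological modular invariance. arXiv:2412.12702, 2024.

\bibitem{Mug03a} M.~M\"uger.
From subfactors to categories and topology I.
\emph{J. Pure Appl. Algebra}, 180:81--157, 2003.

\bibitem{Mug03b} M.~M\"uger.
From subfactors to categories and topology II.
\emph{J. Pure Appl. Algebra}, 180:159--219, 2003.

\bibitem{NS07} S.-H. Ng and P.~Schauenburg.
Frobenius--Schur indicators and exponents of spherical categories.
\emph{Adv. Math.}, 211:34--71, 2007.

\bibitem{Ost15} V.~Ostrik.
Pivotal fusion categories of rank 3.
\emph{Mosc. Math. J.}, 15:373--396, 2015. arXiv:1309.4822.

\bibitem{Sch01} P.~Schauenburg.
The monoidal center construction and bimodules.
\emph{J. Pure Appl. Algebra}, 158:325--346, 2001.

\bibitem{Shi17} K.~Shimizu.
The monoidal center and the character algebra.
\emph{J. Pure Appl. Algebra}, 221:2338--2371, 2017. arXiv:1504.01178.

\bibitem{Ver88} E.~Verlinde.
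Fusion rules and modular transformations in 2D conformal field theory.
\emph{Nuclear Phys. B}, 300:360--376, 1988.

\end{thebibliography}

\end{document}
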